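\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}
\usepackage[breaklinks,bookmarks=false]{hyperref}

\DeclareMathOperator{\LCSuf}{LCSuf}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\proc}[1]{\textnormal{\scshape#1}}

\begin{document}

\title{A short proof of the $\Oh(n\sqrt{m})$ bounds for approximate LZW-compressed pattern matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof for approximate LZW-compressed pattern matching}
\institute{}
\maketitle

\begin{abstract}
Gawrychowski and Straszak proved that an approximate occurrence of a pattern of length $m$ in an LZW/LZ78 compressed text of size $n$ can be found in $\Oh(n\sqrt{m}k^2)$ time for $k$ mismatches and in $\Oh(n\sqrt{m}k^3)$ time for $k$ errors, in both cases using $\Oh(n+m)$ space. We give a short proof of these bounds, with one deterministic algorithm for both distances. We mark the nodes of the dictionary trie that are close to a suffix of the pattern. Where the marks on a codeword are far apart, we verify all of them. Two nearby marks reveal periodicity, and an exchange argument on alignments then leaves only $\Oh(k^2)$ short intervals to verify. The only tools used are the suffix array, range minimum and level ancestor queries, and the Landau--Vishkin algorithm.
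\end{abstract}

\section{Introduction}

In approximate pattern matching we search a text of length $N$ for a fragment within distance $k$ from a pattern of length $m$. With the Hamming distance the problem is called pattern matching with mismatches, and with the edit distance it is called pattern matching with errors. Landau and Vishkin solved both in $\Oh(Nk)$ time~\cite{LV86,LV89}, and Cole and Hariharan used periodicity to reach $\Oh(N+Nk^4/m)$ for errors~\cite{CH}. If the text is stored as $n$ codewords of the LZW/LZ78 scheme~\cite{LZW,LZ78}, then $N$ can be quadratic in $n$, so we would like to avoid reading all of its letters.

The early algorithms for this setting, by K\"arkk\"ainen, Navarro, and Ukkonen~\cite{KNU} and by Bille, Fagerberg, and G{\o}rtz~\cite{BFG}, take $\Omega(nm)$ time in the worst case. Gawrychowski and Straszak~\cite{GS} obtained $\Oh(n\sqrt{m}k^2)$ for mismatches and $\Oh(n\sqrt{m}k^3)$ for errors, in linear space. They first rewrite the text around each codeword boundary as $\Oh(k)$ factors of the pattern. Patterns with many aperiodic fragments are then handled by compressed multiple pattern matching. The other patterns need a long case analysis for mismatches and, separately, the machinery of~\cite{CH} for errors.

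Later work covers all grammar-compressed texts. Following Bringmann, K\"unnemann, and Wellnitz~\cite{BKW}, Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW20} achieved $\tilde{\Oh}(m+nk^2)$ for mismatches and $\tilde{\Oh}(m+nk^4)$ for errors, where $\tilde{\Oh}$ hides factors polylogarithmic in $N$. The exponent $4$ has since been lowered to $3.5$~\cite{CKW22} and to $3$~\cite{K26}. These bounds depend on $m$ much more mildly, but the proofs are long. They rest on a classification of patterns into three types and on a dedicated algorithm for the approximately periodic type under each distance.

We reprove the two theorems of~\cite{GS} by a short argument that treats both distances together. As in those theorems, the task is to find one occurrence or to report that there is none. The argument has two parts. First, a single verification per node of the dictionary trie tells us which prefixes of codewords can end an occurrence. Either these prefixes are few, or two of them have similar lengths and give us a periodic structure. This replaces the classification of patterns and all exact pattern matching subroutines. Second, in the periodic case we double and delete blocks of columns of an alignment to move an occurrence one period to the left and one period to the right. The two new costs average to the old one, so the leftmost best occurrence must be one that cannot be moved. This replaces both analyses of periodic patterns.

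Several ingredients come from earlier work. From~\cite{GS} we keep the treatment of occurrences inside a codeword, the threshold $\sqrt{m}/k$, and the greedy splitting of the text into factors of the pattern. The plan of verifying the positions where irregularities of the two strings nearly meet, and shifting by a period elsewhere, is due to Cole and Hariharan~\cite{CH} and is also followed in~\cite{GS,CKW20}. For mismatches, our averaging is a form of the sparsity of second differences used by Clifford, Kociumaka, and Porat~\cite{CKP}. Relating trie nodes to suffixes of the pattern goes back to Amir, Benson, and Farach~\cite{ABF}, with an approximate variant in~\cite{KNU}. It is well known that nearby occurrences force approximate periodicity, see for example~\cite{CFPSS}. Finally, our sketches are the matching statistics of Chang and Lawler~\cite{CL}.

Section~\ref{section:preliminaries} collects the standard tools, and Section~\ref{section:further} shows how to compare the compressed text with the pattern in constant time. In Section~\ref{section:reduction} we reduce each codeword to a prefix with a regular structure. In Section~\ref{section:regular} we deal with such a prefix and derive both theorems.

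\section{Preliminaries}
\label{section:preliminaries}

The text $t[1..N]$ and the pattern $p[1..m]$, where $m\le N$, are strings over $\{1,\ldots,N\}$, and we work in the word RAM. We write $w(x..y]$ for $w[x+1..y]$. The text is given as a sequence of \emph{codewords} $t=z_1z_2\ldots z_n$, each specified by a node of a trie $T$ of size $\Oh(n)$. We identify a node with the string it spells, discard the nodes that are not prefixes of codewords, and put $b_i=|z_1\ldots z_i|$. Since $m\le N=\Oh(n^2)$, we have $m=\Oh(n\sqrt{m})$.

A \emph{match} is a fragment of $t$ within distance $k\ge1$ from $p$. We assume $k<m$, as otherwise $t[1..m]$ is a match. To treat the two distances together, we put
\[
g=0\ \text{ for mismatches},\qquad g=k\ \text{ for errors}.
\]
Our goal is then to find a match in $\Oh(n\sqrt{m}k^2(g+1))$ time.

An \emph{alignment} of two strings writes them in two rows, padded with blanks so that no column has two blanks. For mismatches, no blanks are allowed. A column with two different entries is an \emph{error}, and the \emph{cost} of the alignment is the number of errors. The distance of two strings is the least cost of their alignment. An alignment of cost at most $k$ has at most $g$ blanks, so
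\begin{equation}\label{eq:drift}
\text{to the right of any point, its rows differ in length by at most $g$ letters.}
\end{equation}

Let $\LCSuf(v,w)$ be the length of the longest common suffix of $v$ and $w$. In $\Oh(n+m)$ time we radix sort the letters of $p$ and build the following standard structures. The suffix array of the reversed pattern~\cite{KSB} lists the prefixes of $p$ in the lexicographic order of their reversals. Together with range minimum queries~\cite{LCA}, it gives the $\LCSuf$ of any two prefixes of $p$ in constant time. A level ancestor structure~\cite{LA} gives any prefix of a node of $T$, and hence any of its letters, in constant time.

We use the Landau--Vishkin algorithm in the following form, and call its application \emph{verifying} the interval $I$.

\begin{lemma}[\cite{LV86,LV89}]\label{lemma:verify}
Suppose that the $\LCSuf$ of any prefix of $v$ and any prefix of $w$ is available in constant time. Given an interval $I$ of positions of $w$, we can find a fragment of $w$ that ends in $I$ and is within distance $k$ from $v$, or report that there is none, in $\Oh(k(|I|+g))$ time and $\Oh(|I|+g)$ space.
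\end{lemma}

\begin{proof}
For mismatches, we jump from one mismatch to the next at most $k+1$ times for each position in $I$. For errors, we reverse both strings and consider the usual edit distance table, with a free start at the positions of $I$. Its entries do not decrease along diagonals, and those not exceeding $k$ lie on $|I|+2k$ diagonals. For $h=0,\ldots,k$, the algorithm of~\cite{LV89} finds the last entry not exceeding $h$ on each of these diagonals, using the results for $h-1$ and one query. We store with each such entry the start it came from.
\qed
\end{proof}

An integer $q\ge1$ is a \emph{period} of $w$ if $w[i]=w[i+q]$ whenever both letters exist. In particular, every $q\ge|w|$ is a period.

\begin{lemma}\label{lemma:period}
Let $w$ have period $q$.
\begin{enumerate}
\item[(a)] If a factor of $w$ of length at least $q+q'$ has period $q'$, then so does $w$.
\item[(b)] Doubling any $q$ consecutive letters of $w$ is the same as extending $w$, with period $q$, by $q$ letters at either end. Deleting any $q$ consecutive letters is the same as trimming $q$ letters at either end.
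\end{enumerate}
\end{lemma}

\begin{proof}
For (a), whether $w[i]=w[i+q']$ depends only on $i\bmod q$, and the factor confirms this equality for $q$ consecutive values of $i$. For (b), each of the resulting strings is the prefix of length $|w|\pm q$ of $w[1..q]w[1..q]\ldots$.
\qed
\end{proof}

\section{Further preprocessing}
\label{section:further}

To apply Lemma~\ref{lemma:verify}, we need to compare prefixes of the pattern with nodes of the trie and with prefixes of the text. One device serves both purposes.

\begin{definition}
A sketch of a string $w$ is a pair $(x,\ell)$, where $x\in[0,m]$ maximizes $\ell=\LCSuf(w,p[1..x])$.
\end{definition}

A sketch gives the $\LCSuf$ of $w$ and any prefix $p[1..x']$ in constant time. Indeed, this value is at most $\ell$, and $w$ agrees with $p[1..x]$ on the last $\ell$ letters, so
\[
\LCSuf(w,p[1..x'])=\min\{\ell,\ \LCSuf(p[1..x],p[1..x'])\}.
\]
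If we can answer such queries for $w$ and for $w'$, we can answer them for $ww'$: we query $w'$ and, if all of it matches, continue with $w$. Conversely, if we can answer such queries for $w$ and read any of its last $m$ letters in constant time, then we can compute a sketch of $w$ in $\Oh(\log m)$ time. For this we binary search for $w$ among the sorted prefixes of $p$ and take the better of its two neighbours.

Every nonempty node of $T$ is its parent followed by one letter. Hence we can compute the sketches of all nodes, top-down, in $\Oh(n\log m)$ time. The text is handled in the same way.

\begin{lemma}\label{lemma:sweep}
We can sweep over $z_1,\ldots,z_n$ in $\Oh(n\sqrt{m})$ total time and $\Oh(n+m)$ space so that the following holds. While the sweep is at $z_i$, for any prefix $t[1..y]$ with $b_{i-1}-2m\le y\le b_i$ we can compute $\LCSuf(t[1..y],p[1..x])$ for any $x$ in constant time, and a sketch of $t[1..y]$ in $\Oh(\log m)$ time.
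\end{lemma}

\begin{proof}
We keep the sketches of $t[1..b_j]$ for all $j<i$. If position $y$ lies in $z_j$, then $t[1..y]=t[1..b_{j-1}]\,u$ for a prefix $u$ of $z_j$. Both parts have known sketches, and $t[y]$ is the last letter of $u$. So it is enough to find $j$ in constant time for every $y\in(b_{i-1}-3m,b_i]$. This gives both kinds of queries, and also the sketch of $t[1..b_i]$, which we compute before moving on.

If $y>b_{i-1}$, then $j=i$. For the other positions we keep an array $L$ indexed modulo $3m$. Let $\tau=\lceil\sqrt{m}\rceil$. On leaving $z_j$, we set $L[y]=j$ for those of its last $3m$ positions $y$ that are divisible by $\tau$ or are among its last $\tau$ positions. This takes $\Oh(\sqrt{m})$ time. Now let $y\in(b_{i-1}-3m,b_{i-1}]$ lie in $z_j$, and let $y'=\tau\lceil y/\tau\rceil$. Either $y$ is among the last $\tau$ positions of $z_j$, or $y'$ lies in $z_j$ too. Thus $j$ was written to $L[y]$ or to $L[y']$, and it has not been overwritten, because the last $3m$ positions are distinct modulo $3m$. We test both entries against the codeword boundaries.
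\qed
\end{proof}

A match is \emph{internal} if it lies within one codeword, and \emph{crossing} otherwise.

\begin{definition}
A node of $T$ is marked if it is within distance $k$ from some suffix of $p$.
\end{definition}

\begin{lemma}\label{lemma:marks}
In $\Oh(nk(g+1))$ time we can find an internal match, if there is one, and determine all marked nodes.
\end{lemma}

\begin{proof}
For every node $u$ we apply Lemma~\ref{lemma:verify} twice. With $v=p$, $w=u$, and $I=\{|u|\}$, it tests whether $u$ ends with a match. With $v=u$, $w=p$, and $I=\{m\}$, it tests whether $u$ is marked.
\qed
\end{proof}

The root is marked, and we let every node point to its longest marked prefix. With one level ancestor query we can then find the longest marked prefix of a codeword that is shorter than a given bound.

Matches and marked nodes have length at most $m+g<2m$. Hence, while the sweep is at $z_i$, we can verify any interval of positions of $z_i$ by applying Lemma~\ref{lemma:verify} to $p$ and $t(\max\{0,b_{i-1}-2m\}..b_i]$.

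\section{Reducing to regular prefixes}
\label{section:reduction}

If a crossing match ends at the $d$-th letter of $z_i$, then it aligns $z_i[1..d]$ with a suffix of $p$, so $z_i[1..d]$ is marked. We can afford to verify the marked prefixes as long as their lengths are far apart. When two of them are close, the shorter one has a simple structure.

\begin{definition}
Let $\delta>2g$ be an integer and $\Pi=[\delta-2g,\delta+2g]$. A piece is a single letter or a factor of $p$ with a period in $\Pi$. A string is $\delta$-regular if it is a concatenation of at most $4k+1$ pieces.
\end{definition}

Every piece has a period in $\Pi$, and every $q\in\Pi$ satisfies $1\le q<2\delta$. Factors of pieces are pieces.

\begin{lemma}\label{lemma:close}
If $u$ and $u'$ are marked, $u$ is a prefix of $u'$, and $\delta=|u'|-|u|>2g$, then $u$ is $\delta$-regular.
\end{lemma}

\begin{proof}
Align $u$ and $u'$ with suffixes of $p$, each at cost at most $k$. Split $u$ at the errors of both alignments: a letter of $u$ that lies in an error becomes a piece of its own, and a blank between two letters of $u$ separates them. We get at most $2k$ single letters and at most $2k+1$ other fragments, which both alignments copy without errors. If such a fragment ends at $u[y]$, then by~\eqref{eq:drift} it has an occurrence in $p$ ending within $g$ of $m-|u|+y$, and another ending within $g$ of $m-|u'|+y$. The offset between the two occurrences belongs to $\Pi$ and is a period of the fragment.
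\qed
\end{proof}

\begin{algorithm}[t]
\caption{\proc{Scan}$(z_i)$}
\begin{algorithmic}[1]
\State $d\gets$ the length of the longest marked prefix of $z_i$
\While{$d>0$}
\State verify the positions of $z_i$ in $[b_{i-1}+d-2g,\ b_{i-1}+d]$; stop if a match is found
\State $d'\gets$ the largest length below $d-2g$ of a marked prefix of $z_i$, or $0$ if none
\If{$d'>0$ and $d-d'\le\sqrt{m}/k$}
\State \Return $u=z_i[1..d']$ and $\delta=d-d'$
\EndIf
\State $d\gets d'$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lemma:scan}
In $\Oh(\sqrt{m}k^2(g+1))$ time, \proc{Scan}$(z_i)$ finds a match, or establishes that no crossing match ends in $z_i$, or returns $\delta\le\sqrt{m}/k$ and a marked $\delta$-regular prefix $u$ of $z_i$ such that every crossing match ending in $z_i$ ends in $u$.
\end{lemma}

\begin{proof}
After line 4, all marked prefixes longer than $d'$ have been verified. If $u$ is returned, it is $\delta$-regular by Lemma~\ref{lemma:close}. Initially $d<2m$, and each iteration but the last decreases $d$ by more than $\sqrt{m}/k$. So there are $\Oh(\sqrt{m}k)$ iterations, and each takes $\Oh(k(g+1))$ time.
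\qed
\end{proof}

\section{Detecting matches in regular prefixes}
\label{section:regular}

Suppose that \proc{Scan}$(z_i)$ has returned $u$ and $\delta$. Let
\[
f=t(\max\{0,b_{i-1}-2m\}..b_{i-1}]\,u\qquad\text{and}\qquad J=[\,|f|-|u|,\ |f|\,].
\]
Every match that ends in $u$ is a fragment of $f$ that ends in $J$.

We split $p$ and $f$ greedily from the right. One \emph{step} removes the longest suffix that is a piece, and the \emph{cuts} are the initial length of the string and its lengths after each step. If some suffix of the string is a concatenation of $j$ pieces, then $j$ steps remove all of it. This follows by induction, as prefixes of pieces are pieces.

Let $A$ be the set of cuts of $p$ after $2k+1$ steps, and let $B$ be the set of cuts of $f$ after $8k+2$ steps. In both cases we stop early if the string runs out. We also add $|f|-|u|$ to $B$. Since $u$ is $\delta$-regular, it has been removed entirely, so this at most splits one piece into two. By the \emph{pieces of $p$} and \emph{of $f$} we now mean the fragments between consecutive elements of $A$ and of $B$, respectively.

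The next lemma says that it is enough to try the placements of $p$ that bring one of its cuts close to a cut of $f$.

\begin{lemma}\label{lemma:exchange}
Let $R=5\delta(g+1)$. If some match in $f$ ends in $J$, then one of them ends within distance $R$ from $y+m-x$ for some $x\in A$ and $y\in B$.
\end{lemma}

\begin{proof}
Among the matches in $f$ that end in $J$, take those at the least distance $\kappa$ from $p$, and among them one that ends first. Fix its alignment with $p$ of cost $\kappa$. Renumber the positions of $f$, and with them $B$ and $J$, so that this match is $f(s..m]$. By~\eqref{eq:drift}, we have $|s|\le g$, and the positions of two letters in one column differ by at most $g$. Suppose for contradiction that
\[
|x-y|>R\qquad\text{for all $x\in A$ and $y\in B$.}
\]
As $m\in A$ and both ends of $J$ are in $B$, we have $[m-R,m+R]\subseteq J$.

\medskip\noindent
\emph{Step 1: for each $x\in A$, the fragment $f(x-R..x+R]$ lies in one piece of $f$.}
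Let $f(s'..m]$ be the fragment aligned with $p(\min A..m]$. The latter consists of at most $2k+1$ pieces, and one edit operation turns a piece into at most three. So $f(s'..m]$ splits into at most $4k+1$ pieces. So does the rest of $f$ after position $m$, being a suffix of $u$. Hence $8k+2$ greedy steps reach $s'$, and $\min B\le s'\le\min A+g$. As no element of $B$ is within $R$ of $\min A$, in fact $\min B<\min A$. Also $\max B>m$. Thus each $x\in A$ lies between two consecutive elements of $B$, and both are more than $R$ away from it.

\medskip\noindent
\emph{Step 2: $0\in A$.}
Otherwise $p$ has $2k+1$ pieces $p(x..x']$, all with $x\ge1$, and by greediness none of the extended fragments $p[x..x']$ is a piece. An error affects at most two extended fragments, so one of them, $p[x..x']$, is copied without errors. Let $w$ be its prefix of length $4\delta+1$, or all of it if it is shorter. The copy of $w$ lies in $f(x-R..x+R]$, so by Step 1 the string $w$ has a period $q'\in\Pi$. If $w$ is not all of $p[x..x']$, then the piece $p(x..x']$ begins with $4\delta$ letters with period $q'$. By Lemma~\ref{lemma:period}(a) the whole piece then has period $q'$, and moreover $p[x]=p[x+q']$. In both cases $p[x..x']$ has period $q'$, so it is a piece, a contradiction.

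\medskip\noindent
\emph{Step 3: a common period.}
A \emph{gap} is an interval $(a,a']\subseteq(0,m]$, where $a$ and $a'$ are consecutive elements of $A\cup B$, one from $A$ and the other from $B$. Every gap is longer than $R$. Since $0,m\in A$, the number of gaps is even; call them $G_1,\ldots,G_{2r}$ from left to right. No element of $A$ separates $G_{2j-1}$ from $G_{2j}$, so these two lie in one piece $P_j$ of $p$. Likewise, $G_{2j}$ and $G_{2j+1}$ lie in one piece $F_j$ of $f$. By Step 1, the latter also holds for $j=0$ and $j=r$ if we put $G_0=(-R,0]$ and $G_{2r+1}=(m,m+R]$. See Figure~\ref{figure:exchange}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.55cm]
\foreach \a/\j/\sg in {1.0/1/+,3.25/2/-,6.15/3/+,8.8/4/-}{
  \fill[black!25] (\a,0) rectangle (\a+0.4,2.2);
  \node[above] at (\a+0.2,2.2) {$C_{\j}\,(\sg)$};
}
\draw (0,1.3) rectangle (10,2.2);
\draw (-1,0) rectangle (11,0.9);
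\foreach \c in {0,4.6,5.4,10}{\draw[very thick] (\c,1.3)--(\c,2.2);}
\foreach \c in {2.3,7.3,8}{\draw[very thick] (\c,0)--(\c,0.9);}
\node at (2.3,1.75) {$P_1$};
\node at (7.7,1.75) {$P_2$};
\node at (0,0.45) {$F_0$};
\node at (5,0.45) {$F_1$};
\node at (10,0.45) {$F_2$};
\node[left] at (-1,1.75) {$p$};
\node[left] at (-1,0.45) {$f$};
\end{tikzpicture}
\caption{The case $r=2$, with cuts drawn as thick lines. Doubling the blocks marked $+$ and deleting those marked $-$ preserves $p$ and moves the match one period to the left.}
\label{figure:exchange}
\end{figure}

In each gap $(a,a']$ we select $4\delta$ consecutive columns without blanks, all of whose letters have positions in the gap. For mismatches any such columns will do. For errors we also require them to be error-free, which is possible for the following reason. At least $R-3k$ letters of $p(a+k..a'-k]$ lie in error-free columns, and their partners in $f$ have positions in the gap. These columns form at most $k+1$ runs, and $R-3k\ge4\delta(k+1)$ because $\delta\ge3$.

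We claim that $F_0,P_1,F_1,\ldots,P_r,F_r$ have a common period $q\in\Pi$. For mismatches this is clear, as $\Pi=\{\delta\}$. For errors, every two neighbours in this sequence share a factor of length $4\delta$. By Lemma~\ref{lemma:period}(a), a period $q\in\Pi$ of $F_0$ therefore passes along the whole sequence.

\medskip\noindent
\emph{Step 4: the exchange.}
Let the block $C_j$ consist of the first $q$ columns selected in $G_j$, for $j=1,\ldots,2r$. Double $C_j$ for odd $j$ and delete it for even $j$. Each of $P_1,\ldots,P_r$ and $F_1,\ldots,F_{r-1}$ has one block doubled and one deleted, so by Lemma~\ref{lemma:period}(b) it does not change. The part of the match inside $F_0$ has a block doubled. Since $F_0$ covers $(s-q,s]$, this amounts to extending the match by $q$ letters to the left. The part inside $F_r$ has a block deleted, which amounts to trimming $q$ letters on the right. We have thus obtained an alignment of $p$ with $f(s-q..m-q]$.

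Symmetrically, deleting the odd blocks and doubling the even ones gives an alignment of $p$ with $f(s+q..m+q]$. If $r=0$, both statements hold with the alignment unchanged, because the three fragments lie in $F_0$ and are equal.

No blanks have been added, and each block is doubled in one of the new alignments and deleted in the other. Hence their costs sum to $2\kappa$. Both new fragments end in $J$. The second alignment costs at least $\kappa$ by the minimality of $\kappa$, so the first costs at most $\kappa$. But $f(s-q..m-q]$ ends before $f(s..m]$, which contradicts our choice.
\qed
\end{proof}

\begin{lemma}\label{lemma:regular}
We can find a match, or establish that no match ends in $u$, in $\Oh(k\log m+k^3(g+1)\delta)$ time and $\Oh(m)$ additional space.
\end{lemma}

\begin{proof}
To perform a greedy step, take a sketch $(x,\ell)$ of the current prefix of $p$ or of $t$. For $p[1..x]$ it is $(x,x)$, and for the text we use Lemma~\ref{lemma:sweep}. The suffixes of this prefix that occur in $p$ are exactly the suffixes of $p(x-\ell..x]$. So the longest suffix that is a piece has length
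\[
\max\Bigl\{1,\ \min\bigl\{\ell,\ \max_{q\in\Pi}\,\bigl(q+\LCSuf(p[1..x],p[1..x-q])\bigr)\bigr\}\Bigr\},
\]
where $p[1..x-q]$ is empty if $q\ge x$. In the text we truncate this suffix at the beginning of $f$. Thus $A$ and $B$ are found in $\Oh(k(\log m+g))$ time.

For each of the $\Oh(k^2)$ pairs $x\in A$, $y\in B$, we verify the positions of $J$ within distance $R$ from $y+m-x$. This is sufficient by Lemma~\ref{lemma:exchange}. One verification takes $\Oh(kR)$ time and $\Oh(|J|+g)=\Oh(m)$ space.
\qed
\end{proof}

We can now put the algorithm together. We build the structures of Section~\ref{section:preliminaries} and the sketches of all nodes, and use Lemma~\ref{lemma:marks} to look for an internal match and to mark the trie. Then we sweep over the codewords. For each of them we run \proc{Scan}, followed by Lemma~\ref{lemma:regular} if a prefix is returned. As $\delta\le\sqrt{m}/k$, one codeword takes $\Oh(\sqrt{m}k^2(g+1))$ time. The total time is
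\[
\Oh\bigl(m+n\log m+nk(g+1)+n\sqrt{m}+n\sqrt{m}k^2(g+1)\bigr)=\Oh\bigl(n\sqrt{m}k^2(g+1)\bigr).
\]
The permanent structures take $\Oh(n+m)$ space, and the $\Oh(m)$ working space is reused. Setting $g=0$ and $g=k$ gives the two theorems of~\cite{GS}.

\begin{theorem}
Given an LZW/LZ78 compressed text of size $n$ and a pattern of length $m$, we can find an occurrence with at most $k$ mismatches, or report that none exists, deterministically in $\Oh(n\sqrt{m}k^2)$ time and $\Oh(n+m)$ space.
\end{theorem}

\begin{theorem}
Given an LZW/LZ78 compressed text of size $n$ and a pattern of length $m$, we can find an occurrence with at most $k$ errors, or report that none exists, deterministically in $\Oh(n\sqrt{m}k^3)$ time and $\Oh(n+m)$ space.
\end{theorem}

\section{Conclusions}

Both bounds of Gawrychowski and Straszak follow, for all values of $k$, from marking the trie and from one exchange argument. Apart from the verification routine, the two distances part ways only in Step 3 of the proof of Lemma~\ref{lemma:exchange}.

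The exchange argument singles out one best occurrence, so we have not treated the listing of all occurrences, which is mentioned as an extension in~\cite{GS}. The marking relies on the codewords being closed under prefixes. Is there an equally simple source of candidates for general grammars, and can it give a short proof of the bounds of~\cite{CKW20}?

\end{document}
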